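\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\widehat{G}}
\newcommand{\one}{\mathbf{1}}

\title{Reconstruction of Markov Random Fields\\
from Pairs of Samples: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph of a Markov random field records which of its variables interact
directly. Bresler, Mossel and Sly proved that under either of two
non-degeneracy conditions, with parameters $\eps$ and $\delta$, a graph with
$n$ vertices and degrees at most $d$ can be recovered from
$O(d\eps^{-2}\delta^{-4}\log n)$ samples. They use a separate algorithm for
each condition, and both algorithms estimate conditional probabilities.

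We prove the two theorems together, with one application of Hoeffding's
inequality and one pass through the candidate neighborhoods. No conditional
probability is estimated. The argument also lowers the running time in the
general theorem from $O(n^{2d+1}\log n)$ to $O(n^{d+1}\log n)$, and a small
variation replaces $\delta^{-4}$ by $\delta^{-1}$.
\end{abstract}

\section{Introduction}
This paper concerns the recovery of the graph of a Markov random field from
independent samples. The basic result for bounded degree is due to Bresler,
Mossel and Sly~\cite{BMS}: logarithmically many samples are necessary, and
for non-degenerate models they are sufficient. It allows any finite alphabet,
interactions on cliques, hard constraints and long range correlations. Our aim
is a simpler proof in the same generality.

\subsection{Our Results}
Theorem~\ref{t:main} contains both reconstruction theorems of~\cite{BMS},
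which are Theorems 2 and 3 there. The original proof of the first estimates
small marginals, discards assignments that are seen too rarely, carries the
errors through a quotient, and compares the resulting conditional
probabilities. The second needs these steps and also a different algorithm,
based on a min--max score, with its own analysis. We keep the search over
neighborhoods and the union bound. Two observations remove the rest.

First, after its denominators are cleared, a difference of two conditional
probabilities is exactly the mean of a $\{-1,0,1\}$-valued function of a
\emph{pair} of samples. Hoeffding's inequality therefore applies to the test
statistic itself, and rare or impossible assignments need no special
treatment.

Second, the two non-degeneracy conditions can be used in the same way. Each
supplies a set that refutes any candidate missing a neighbor: a single vertex
in one case, and the true neighborhood in the other. Nothing refutes the true
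neighborhood. So it is enough to go through the candidates once, keeping the
current one until it is refuted.

Two further statements are included, and Theorem~\ref{t:main} depends on
neither. Theorem~\ref{t:lower} is the lower bound of~\cite{BMS}.
Theorem~\ref{t:fewer} shows that a different pairing of the samples reduces
their number to $O(d\eps^{-2}\delta^{-1}\log n)$. We do not revisit the
extensions in~\cite{BMS} to noise and hidden vertices.

\subsection{Related Work}
The closest work is~\cite{BMS} itself, and the table compares its two
algorithms with ours. The first two lines record steps that a proof avoids.
The next two give the running time on $k$ samples under conditions (I) and
(II) of Theorem~\ref{t:main}. The last gives the coefficient of
$\eps^{-2}\delta^{-4}\log n$ in the sample size beyond which the error bound
tends to zero.

\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
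{\bf Method} & {\bf \cite[Thm.~2]{BMS}} & {\bf \cite[Thm.~3]{BMS}}
 & {\bf This paper}\\ \hline\hline
No empirical quotients & X & X & $\surd$\\ \hline
No rare event cutoff & X & X & $\surd$\\ \hline
Time under (I) & $n^{d+2}k$ & -- & $n^{d+2}k$\\ \hline
Time under (II) & -- & $n^{2d+1}k$ & $n^{d+1}k$\\ \hline
Samples & $40.5(d+2)$ & $40.5(2d+1)$ & $16(2d+1)$\\ \hline
\end{tabular}
\end{center}

Anandkumar, Tan, Huang and Willsky~\cite{ATHW} and Wu, Srikant and
Ni~\cite{WSN} extended conditional independence testing to other families of
graphs. They also work with empirical conditional distributions, and for
bounded degree the method of~\cite{WSN} reproduces the min--max algorithm
of~\cite{BMS}. Lerasle and Takahashi~\cite{LT} score each candidate once and
then prune the winner. They treat binary spins under an additional assumption,
which they verify for Ising models. The faster algorithms of
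Bresler~\cite{Bresler}, Hamilton, Koehler and Moitra~\cite{HKM}, and Klivans
and Meka~\cite{KM} assume bounded potentials, so they do not imply the
theorems considered here.

The devices we use are classical. Estimating a product of probabilities from
independent copies goes back at least to the theory of
$U$-statistics~\cite{H48}, and our statistic is McNemar's signed count of
discordant pairs~\cite{McNemar}. Related statistics, built from repeated
updates of a site, are used for learning from Glauber dynamics in~\cite{GMM}.
The single pass is modeled on the standard solution of the celebrity
problem~\cite{Manber}. What we contribute is the observation that these
devices suffice for both theorems of~\cite{BMS}.

\section{Preliminaries}
Let $V$ be a set of $n$ vertices and $\A$ an alphabet of size $A\ge2$. For
$1\le d<n$, let $\mathcal{G}_d$ be the set of graphs on $V$ with all degrees at
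most $d$. We write $N(v)$ for the set of neighbors of $v$.

\begin{definition}
A random element $X$ of $\A^V$ is a \emph{Markov random field} on $G$ if its
restrictions $X(U)$ and $X(W)$ are independent given $X(S)$ whenever $U,W,S$
are disjoint and $S$ separates $U$ from $W$ in $G$.
\end{definition}

For $S\subseteq V-\{v\}$, $x\in\A^S$ and $a\in\A$, we abbreviate
\[
P(x)=P(X(S)=x),\qquad P_v(a\mid x)=P(X(v)=a\mid X(S)=x),
\]
and write $x_U$ for the restriction of $x$ to $U\subseteq S$. Since $N(v)$
separates $v$ from all remaining vertices,
\begin{equation}\label{e:markov}
P_v(a\mid x)=P_v(a\mid x_{N(v)})
\qquad\text{if } N(v)\subseteq S \text{ and } P(x)>0 .
\end{equation}
We use no other consequence of the definition.

An \emph{estimator} $\G$ maps a sequence $\underline{X}$ of $k$ independent
samples to a graph in $\mathcal{G}_d$. As in~\cite{BMS}, it may depend on
$d,\eps,\delta$, and $O(\cdot)$ treats $A$ and $d$ as constants in running
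times and error probabilities. Logarithms are natural.

The one outside result needed for Theorem~\ref{t:main} is Hoeffding's
inequality~\cite{H63}: an average $Z$ of $m$ independent variables with values
in $[-1,1]$ satisfies
\begin{equation}\label{e:hoeffding}
P(|Z-\mathbb{E}Z|>\tau)\le 2e^{-m\tau^2/2}\qquad(\tau>0).
\end{equation}

\section{Lower Bound on Sample Complexity}
For completeness we recall why order $d\log n$ samples are needed. The
argument and the restriction $d\le n^\alpha$ come from~\cite[Section 3]{BMS}.
In place of the inductive count of graphs given there, we use the direct count
of Santhanam and Wainwright~\cite{SW}.

\begin{theorem}\label{t:lower}
Fix $\alpha<1$ and $c<(1-\alpha)/(2\log A)$. Let $d\le n^\alpha$, let $G$ be
uniform in $\mathcal{G}_d$, and draw $k\le cd\log n$ samples from any Markov
random field on $G$. Then every estimator has $P(\G=G)=o(1)$.
\end{theorem}

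\begin{proof}
Summing over the $A^{nk}$ possible data sets,
\[
P(\G=G)=\sum_{\underline{x}}
P\big(\underline{X}=\underline{x},\,G=\G(\underline{x})\big)
\le A^{nk}/|\mathcal{G}_d| .
\]
Take $d+1$ disjoint blocks of $s=\lfloor n/(d+1)\rfloor$ vertices, and join
every two blocks by a perfect matching. This gives $(s!)^{d(d+1)/2}$ different
graphs in $\mathcal{G}_d$. As $s!\ge(s/e)^s$, we get
$\log|\mathcal{G}_d|\ge\frac12(1-\alpha-o(1))\,nd\log n$, so the ratio tends
to zero.
\end{proof}

\section{Reconstruction}

\subsection{General Reconstruction}

\begin{theorem}\label{t:main}
Let $X$ be a Markov random field on $G\in\mathcal{G}_d$ and let
$\eps,\delta\in(0,1)$. Suppose that each vertex $v$ satisfies at least one of
the following conditions.
\begin{enumerate}
\item[\rm(I)] For every $U\subseteq V-\{v\}$ with $|U|\le d$ and
$N(v)\nsubseteq U$, there are $w\notin U\cup\{v\}$, $a\in\A$ and
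$x,y\in\A^{U\cup\{w\}}$, differing only at $w$, such that
\[
|P_v(a\mid x)-P_v(a\mid y)|>\eps,\qquad P(x),P(y)>\delta .
\]
\item[\rm(II)] For every $u\in N(v)$ and $W\subseteq V-(N(v)\cup\{v\})$ with
$|W|\le d$, there are $a\in\A$ and $x,y\in\A^{N(v)\cup W}$, differing only at
$u$, such that
\[
|P_v(a\mid x_{N(v)})-P_v(a\mid y_{N(v)})|>\eps,\qquad P(x),P(y)>\delta .
\]
\end{enumerate}
Then there is an estimator that uses $k=2m$ samples and satisfies
\begin{equation}\label{e:error}
P(\G\ne G)\le 2A^{4d+1}n^{2d+1}\exp(-k\eps^2\delta^4/16).
\end{equation}
In particular, for any $C_1>0$ the error probability is $O(n^{-C_1})$ once
\[
k\ge 16(2d+1+C_1)\,\eps^{-2}\delta^{-4}\log n .
\]
The running time is $O(n^{d+2}k)$. If {\rm(II)} holds at every vertex, the same
guarantee is achieved in time $O(n^{d+1}k)$.
\end{theorem}

\begin{remark}
Condition (I) at every vertex is the hypothesis of~\cite[Theorem 2]{BMS}, and
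condition (II) at every vertex is the hypothesis of~\cite[Theorem 3]{BMS}.
\end{remark}

\begin{proof}
Group the samples into pairs $(X^t,Y^t)$, $1\le t\le m$. For $v\in V$,
$a\in\A$, $S\subseteq V-\{v\}$ with $|S|\le 2d$, and $x,y\in\A^S$, put
\[
Z_{v,a}(x,y)=\frac1m\sum_{t\,:\,X^t(S)=x,\ Y^t(S)=y}
\Big(\one\{X^t(v)=a\}-\one\{Y^t(v)=a\}\Big).
\]
This is an average of $m$ independent variables in $\{-1,0,1\}$. Since $X^t$
and $Y^t$ are independent,
\begin{equation}\label{e:mean}
\mathbb{E}Z_{v,a}(x,y)=P(x)P(y)\big(P_v(a\mid x)-P_v(a\mid y)\big),
\end{equation}
where the right side is read as $0$ if $P(x)P(y)=0$. Let
$\tau=\eps\delta^2/2$. There are at most $n\cdot A\cdot n^{2d}\cdot A^{4d}$
choices of $(v,a,S,x,y)$. By~\eqref{e:hoeffding}, outside an event whose
probability is at most the right side of~\eqref{e:error}, every one of these
statistics is within $\tau$ of its mean. Assume that this holds.

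Fix $v$, and call the subsets of $V-\{v\}$ of size at most $d$
\emph{candidates}. Say that a candidate $T$ \emph{refutes} a candidate $U$ if
$|Z_{v,a}(x,y)|>\tau$ for some $a$ and some $x,y\in\A^{U\cup T}$ that agree on
$U$.
\begin{enumerate}
\item[(a)] \emph{Nothing refutes $N(v)$.} If $x$ and $y$ agree on $N(v)$, the
mean~\eqref{e:mean} is zero by~\eqref{e:markov}.
\item[(b)] \emph{If $N(v)\nsubseteq U$, then $U$ is refuted by a singleton
under {\rm(I)}, and by $N(v)$ under {\rm(II)}.} Under (I), take the given
$w,a,x,y$. Under (II), take any $u\in N(v)-U$ and $W=U-N(v)$; the given $x,y$
lie in $\A^{U\cup N(v)}$, and~\eqref{e:markov} applies to them. In both cases
$x$ and $y$ agree on $U$, and the mean~\eqref{e:mean} exceeds
$\eps\delta^2=2\tau$ in absolute value.
\end{enumerate}

The algorithm for $v$ is the following.
\begin{quote}
Start with $U=\emptyset$ and go through the candidates $T$ in order of
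nondecreasing size. At each step, replace $U$ by $T$ if $U$ is refuted by $T$
or by some singleton. Return the final $U$.
\end{quote}
When $T=N(v)$ is reached we have $|U|\le|N(v)|$. So either $U=N(v)$ already,
or $N(v)\nsubseteq U$ and (b) makes $U$ become $N(v)$. By (a), it never changes
again. Joining two vertices when each lies in the set returned for the other
therefore gives $G$.

A refutation test reads a bounded number of statistics and so takes time
$O(k)$. There are $n$ vertices, at most $n^d$ steps for each, and at most $n$
tests in a step. Under (II) the words ``or by some singleton'' can be deleted,
which leaves one test in each step.
\end{proof}

\begin{remark}[The constants]
The calculation in~\cite{BMS} gives error $O(n^{-C_1})$ with
$\frac{81}{2}(l+C_1)\eps^{-2}\delta^{-4}\log n$ samples, where $l=d+2$ under
(I) and $l=2d+1$ under (II). Our sample size is smaller in both cases.

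In~\cite{BMS} the term involving $C_1$ is printed as $C_1d\log n$, without the
factor $\eps^{-2}\delta^{-4}$. This is a slip, since no estimator achieves it
for all $C_1$. Indeed, the uniform measure on $\{\pm1\}^n$ and the measure with
density $1+x_1x_2/4$ relative to it have different graphs, and both satisfy (I)
with $d=1$ and $\eps=\delta=1/5$. The density is at least $3/4$, so the two
error probabilities of any estimator sum to at least $(3/4)^k$. For
$k=(C_0+C_1)\log n$ with $C_0$ fixed and $C_1$ large, this is not
$O(n^{-C_1})$.
\end{remark}

\begin{remark}[The running time]
No factor exponential in $d$ need be hidden. After a radix sort of the pairs by
$(X^t(S),Y^t(S))$, all nonzero statistics of a test are found in one sweep, at
total cost $O(dk)$. There are at most $(en/d)^d=O(n^d/d^2)$ candidates. For
fixed $A$ and $C_1$ the time is thus
$O(n^{d+2}\eps^{-2}\delta^{-4}\log n)$, uniformly in $d$.

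Under (II) the pass may also be confined to the subsets of any set containing
$N(v)$, even one computed from the samples. It can therefore be combined with
the correlation screening that gives time $O(n^2\log n)$
in~\cite[Theorem 4]{BMS}.
\end{remark}

\subsection{Reconstruction with Fewer Samples}
A pairing fixed in advance wastes most occurrences of $x$ and $y$. Pairing the
occurrences with each other improves the dependence on $\delta$, at the price
of one more estimate. The resulting accuracy, of order $(k\delta)^{-1/2}$, is
the familiar one for conditional frequencies; compare~\cite[Theorem 3.1]{LT}.

\begin{theorem}\label{t:fewer}
Under the hypothesis of Theorem~\ref{t:main}, for every integer $m\ge1$ and
every $k\ge 2m/\delta$ there is an estimator with the same running time bounds
and with
\[
P(\G\ne G)\le 3A^{4d+1}n^{2d+1}\exp(-m\eps^2/8).
\]
In particular, $O(d\eps^{-2}\delta^{-1}\log n)$ samples suffice.
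\end{theorem}

\begin{proof}
Call $x\in\A^S$ \emph{frequent} if at least $m$ samples restrict to it. For
distinct frequent $x,y$, let $X^t$ be the $t$th sample restricting to $x$ and
$Y^t$ the $t$th sample restricting to $y$, and define $Z_{v,a}(x,y)$ from these
$m$ pairs as before. In all other cases set $Z_{v,a}(x,y)=0$. Take
$\tau=\eps/2$.

Condition on the restrictions of all the samples to $S$. For distinct frequent
$x,y$, the statistic is then an average of $m$ independent variables in
$[-1,1]$ with mean $P_v(a\mid x)-P_v(a\mid y)$. By~\eqref{e:hoeffding} it
misses this value by more than $\tau$ with probability at most
$2e^{-m\eps^2/8}$.

Chernoff's bound says that a binomial variable with mean $\mu$ is below $\mu/2$
with probability at most $e^{-\mu/8}$. So an $x$ with $P(x)>\delta$ fails to be
frequent with probability at most $e^{-m/4}\le e^{-m\eps^2/8}$.

Take a union bound over $(v,a,S,x,y)$. If neither kind of failure occurs, then
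$|Z_{v,a}(x,y)|\le\tau$ whenever $x,y$ agree on $N(v)$, while
$|Z_{v,a}(x,y)|>\eps-\tau=\tau$ for the $a,x,y$ chosen in (b). Hence (a) and
(b) hold, and the same pass returns $N(v)$ for every $v$. A test still takes
time $O(k)$.
\end{proof}

\end{document}
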